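# Asymptotic enumeration of satisfiable 2-SAT formulae to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the probability that a random 2-SAT formula on $n$ variables is satisfiable has a complete asymptotic expansion in powers of $n^{-1/3}$ inside the critical window, with explicit coefficients. Dovgal, de Panafieu and Ravelomanana used this expansion as an unproved hypothesis, and only its leading term had been established. We also derive complete expansions on both sides of the window, overlapping with the first. As a result, for every $K$, we obtain the probability of satisfiability with relative error $O(n^{-K})$ uniformly over all clause probabilities. We count the satisfiable formulae with $m\ge\sqrt n$ clauses to the same accuracy.

## 1 Introduction

A *2-CNF*, or 2-SAT formula, is a conjunction of clauses with two literals each, such as $(x_1\lor\bar x_2)\land(x_2\lor x_3)$. It is *satisfiable* if some assignment of the variables makes every clause true. We write $a_{n,m}$ for the number of satisfiable 2-CNFs with $n$ variables and $m$ clauses. We write $\mathbb P(n,p)$ for the probability of satisfiability when each clause is present independently with probability $p$.

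This paper determines both quantities to arbitrary polynomial precision. We review earlier work first and summarize the results in Section 1.4.

### 1.1 Exact enumeration

**Digraphs.** Robinson [16] expressed the generating function of strongly connected digraphs in terms of that of all graphs. Wright [18] counted the sparse ones according to their *excess*, the number of arcs minus the number of vertices.

**2-SAT.** Dovgal, de Panafieu and Ravelomanana [7] found an exact formula for $a_{n,m}$, recalled in Theorem 3.1. It involves a divergent series with heavy cancellation, and they left its asymptotic analysis open. Dovgal and Nurligareev [5] derived a complete expansion from it in the dense regime, where $p$ is constant.

### 1.2 Structure and phase transition

**Graphs and digraphs.** The critical windows of random graphs and digraphs were analysed with generating functions in [12] and [6]. In both cases the limit probabilities are Airy-type integrals.

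**2-SAT.** Chvátal and Reed [2] and Goerdt [9] located the threshold at $p\sim1/(2n)$. Bollobás, Borgs, Chayes, Kim and Wilson [1] showed that the critical window is $p=(1+\mu n^{-1/3})/(2n)$ with $\mu$ bounded. Kim [13] and Dovgal [4] refined the estimates below the window. Scott and Sorkin [17] gave expansions for random $k$-SAT at fixed densities below the pure literal threshold.

Deroulers and Monasson [3] extrapolated simulations at $\mu=0$ by assuming a correction of order $n^{-1/3}$. The authors of [7] noted that this assumption was open. They based their own numerical predictions on the stronger hypothesis
$$
\mathbb P\Big(n,\frac{1+\mu n^{-1/3}}{2n}\Big)\sim c_0(\mu)+c_1(\mu)n^{-1/3}+c_2(\mu)n^{-2/3}+\cdots. \tag{1.1}
$$

The closest earlier work is that of Ravelomanana [15]. He proved that the limit $c_0(\mu)$ exists, also for a fixed number of clauses, and wrote it as a convergent series of Airy integrals. His theorem does not state a rate of convergence.

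### 1.3 Discussion of possible strategies

The proof in [15] takes the limit at fixed excess, then sums the limits using a probabilistic tail bound on compact parts of the window. We also sum over the excess, but we need more. Every term must be expanded with an error that is summable in the excess. Above the window, the tail must also be small compared with an exponentially small answer.

We therefore work directly with the signed formula of [7]. A Gaussian integral, as used in [8, 6], turns it into integrals along vertical lines. The key step is an inequality for a phase function of two variables (Lemma 4.1), which discards large excess at every density at once. To fix the number of clauses, we use an argument in the spirit of analytic depoissonization [11], arranged so that only estimates for real $p$ are needed.

### 1.4 Our results

**Inside the window.** Theorem 4.5 proves (1.1). The coefficients are explicit entire functions, and the expansion holds uniformly for $|\mu|\le n^{1/20}$. Corollary 4.9 gives the corresponding expansion for $m=n+\mu n^{2/3}$ clauses. Proposition 5.1 shows that $c_1(0)>0$, so the rate $n^{-1/3}$ is exact.

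**The whole range.** Theorem 4.6 gives a complete expansion as $|\mu|\to\infty$, on either side, up to $p\approx\log^2n/(2n)$. Beyond that point the first moment is already accurate to all orders (Proposition 2.1). Thus, for every $K$, a truncation of one of these formulae gives $\mathbb P(n,p)$ up to a factor $1+O(n^{-K})$, uniformly for $0<p<1$. Theorem 4.8 and Proposition 2.1 do the same for $a_{n,m}$ when $\sqrt n\le m\le3\binom n2$. For larger $m$, no formula is satisfiable.

### Outline of the paper

Section 2 fixes the notation and proves two elementary facts about formulae. Section 3 sets up the generating functions and integrals. The main results are proved in Section 4, and Section 5 evaluates the first coefficients.

## 2 Conjunctive Normal Forms

### 2.1 Definitions and notation

A clause involves two distinct variables, so there are $N=2n(n-1)$ clauses. A formula is a set of clauses. Put $\mathrm{SAT}_n(w)=\sum_m a_{n,m}w^m$. With $w=p/(1-p)$, we have $\mathbb P(n,p)=(1+w)^{-N}\mathrm{SAT}_n(w)$. We use the parameters
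$$
\alpha=\log(1+w),\qquad \lambda=2n\alpha,\qquad \varepsilon=n^{-1/3},\qquad p=\frac{1+\mu\varepsilon}{2n}.
$$
We write $\langle\mu\rangle=1+|\mu|$, $\mu_+=\max(\mu,0)$ and $(n)_k=n(n-1)\cdots(n-k+1)$.

Throughout, $n$ is large. The positive constants $c,C$ and the implied constants may depend on truncation orders, but never on $n$, $p$, $m$ or the excess $r$.

### 2.2 Structural properties

Let $Z$ denote the number of satisfying assignments of a formula.

**Proposition 2.1.** Fix $K$. Uniformly for $\lambda\ge\log^2n$, respectively for $\frac12n\log^2n\le m\le3N/4$,
$$
\mathbb P(n,p)=2^n(1-p)^{\binom n2}\big(1+O(n^{-K})\big),\qquad a_{n,m}=2^n\binom{3N/4}{m}\big(1+O(n^{-K})\big).
$$

*Proof.* We have $Z-Z(Z-1)\le\mathbf 1_{Z>0}\le Z$, and the main terms are the first moments. Given one assignment, a second one at Hamming distance $k$ forbids $\binom n2-\binom{n-k}2\ge k(n-1)/2$ further clauses. So $\mathbb E Z(Z-1)/\mathbb EZ$ is at most $(1+e^{-\lambda/8})^n-1$ in the first model, and at most $(1+e^{-m/(3n)})^n-1$ in the second. ∎

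The next lemma is needed only in Section 4.4.

**Lemma 2.2.** For $\lambda\le\log^2n$ and $|t|\le\pi$,
$$
|\mathrm{SAT}_n(we^{it})|\le\mathrm{SAT}_n(w)\big(e^{-cn\lambda t^2}+Ce^{-cn}\big).
$$

*Proof.* Put $\chi=|1+we^{it}|/(1+w)\le e^{-cpt^2}$.

Suppose first that $\lambda\le200$. Let $U$ be the set of variables whose negative literal does not occur. Clauses $x_i\lor x_j$ inside $U$ affect neither $U$ nor satisfiability. Hence
$$
\frac{|\mathrm{SAT}_n(we^{it})|}{\mathrm{SAT}_n(w)}\le\mathbb E\Big[\chi^{\binom{|U|}2}\,\Big|\,\text{satisfiable}\Big]\le\mathbb E\,\chi^{\binom{|U|}2}.
$$
The second step is Harris's inequality [10]: an increasing and a decreasing function of independent bits are negatively correlated.

Now fix a set of $\lfloor\gamma n\rfloor$ variables, with $\gamma$ a small constant. The number of its members whose negative literal shares no clause with an outside variable is binomial, with mean at least $e^{-200}\lfloor\gamma n\rfloor$. The number of clauses inside the set is binomial, with mean at most $200\gamma^2n$. Chernoff's bounds give $|U|\ge cn$ outside an event of probability $O(e^{-cn})$, which settles this case.

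Suppose next that $\lambda>200$. Let $\mathbb E^*$ refer to the random formula $F$ in which each clause satisfied by the all-true assignment is present with probability $p$. By symmetry among assignments,
$$
\mathrm{SAT}_n(we^{it})=2^n(1+w)^{3N/4}\,\mathbb E^*\big[e^{it|F|}/Z\big],\qquad \mathbb E^*[1/Z]\ge2^{-n}.
$$
The clauses $\bar x_i\lor x_j$ form a random digraph. If all its strong components have fewer than $n/4$ vertices, a topological order gives a cut with both sides of size at least $3n/8$ and no arc in one direction. This has probability at most $2^ne^{-\lambda n/16}$.

Otherwise, fix a component with at least $n/4$ vertices. Its variables are equal in every solution. So $Z$ is the same for all nonempty choices of the positive clauses inside it, and there are at least $n^2/40$ such clauses. The empty choice has probability at most $e^{-\lambda n/80}$. Therefore
$$
\big|\mathbb E^*[e^{it|F|}/Z]\big|\le\chi^{n^2/40}\,\mathbb E^*[1/Z]+O(e^{-2n}).\qquad∎
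$$

## 3 Generating functions and contour integrals

Let $\mathrm{SCC}(z,w)$ be the exponential generating function of strongly connected digraphs without loops or multiple arcs, with $w$ marking arcs. Our starting point is the following formula.

**Theorem 3.1** ([7, Theorem 4.7]). With $\widehat{\mathbf{Set}}(z,w)=\sum_{j\ge0}(1+w)^{-\binom j2}z^j/j!$,
$$
\mathrm{SAT}_n(w)=2^n\,n!\,[z^n]\ \widehat{\mathbf{Set}}\big((1+w)^{2(n-1)}z,w\big)\,e^{-\mathrm{SCC}(z,w)/2}.
$$

### 3.1 Strongly connected multidigraphs

A *multidigraph* has $k$ labeled vertices and $\ell$ labeled arcs, with loops and repeated arcs allowed. Its weight is $z^k\alpha^\ell/(k!\,\ell!)$. Adding loops and replacing each arc by a nonempty bundle shows that the strongly connected multidigraphs have generating function
$$
\mathrm{MS}(z,\alpha)=\mathrm{SCC}(e^\alpha z,e^\alpha-1). \tag{3.1}
$$

We use the classical kernel decomposition [18, 6]. A *kernel* is a multidigraph in which every vertex has positive in- and out-degree and total degree at least $3$. A strongly connected multidigraph is an isolated vertex, a cycle, or a subdivision of a strongly connected kernel.

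Let $\kappa_{r,d}$ be the number of strongly connected kernels with $d$ vertices and $d+r$ arcs, divided by $d!\,(d+r)!$. With $X=\alpha z$ and $\xi=X/(1-X)$,
$$
\mathrm{MS}(z,\alpha)=z+\log\frac1{1-X}+\sum_{r\ge1}\frac{\alpha^r\kappa_r(\xi)}{(1-X)^r},\qquad \kappa_r(\xi)=\sum_{d=1}^{2r}\kappa_{r,d}\,\xi^d. \tag{3.2}
$$
Define polynomials $\beta_r(\xi)=\sum_{d\le2r}\beta_{r,d}\xi^d$ by $\sum_{r\ge0}u^r\beta_r=\exp\big(-\frac12\sum_{r\ge1}u^r\kappa_r\big)$. Then
$$
e^{-\mathrm{MS}/2}=e^{-z/2}\sum_{r\ge0}\alpha^rB_r(\alpha z),\qquad B_r(X)=(1-X)^{1/2-r}\beta_r(\xi)=\sum_kb_{r,k}X^k. \tag{3.3}
$$

Let $e_j(k)$ be the $j$-th elementary symmetric function of $0,1,\dots,k-1$. It is a polynomial of degree $2j$ in $k$. Set
$$
B_{r,j}(X)=(-1)^j\sum_ke_j(k)\,b_{r,k}X^k=(1-X)^{1/2-3r-2j}\,Q_{r,j}(X),
$$
$$
K_r=\frac{(3r)!}{4^r\,r!^2}\le\Big(\frac{27}4\Big)^rr!,\qquad K_{r,j}=(r+1)^{2j}K_r.
$$

**Lemma 3.2.** Let $\mathrm{Surj}(\ell,k)$ be the number of surjections from $\ell$ points onto $k$ points.

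(a) We have $\displaystyle |b_{r,k}|\le\frac{\mathrm{Surj}(k+r,k)^2}{k!\,(k+r)!}\le K_r\binom{k+3r}{3r}$.

(b) $Q_{r,j}$ is a polynomial divisible by $X^j$. For fixed $j$,
$$
|Q_{r,j}(X)|\le CK_{r,j}\big(|X|+|1-X|\big)^{2r+2j}\qquad(X\in\mathbb C),
$$
$$
|B_{r,j}(X)|\le CK_{r,j}\,|1-X|^{1/2}(1-|X|)^{-3r-2j}\qquad(|X|<1).
$$

*Proof.* (a) The series $e^{-(\mathrm{MS}-z)/2}$ is dominated coefficientwise by $e^{\mathrm{MS}-z}$. The latter counts multidigraphs in which every vertex is both the head and the tail of some arc. This gives the first bound, and it also applies to $e^{\mathrm{MS}-z}$ itself.

Since $(e^u-1)/u$ is dominated by $(1-u/2)^{-1}$, we have $\mathrm{Surj}(k+r,k)\le(k+r)!\,2^{-r}\binom{k+r-1}r$. The second bound follows from
$$
\prod_{\nu=1}^r(k+\nu)(k+\nu-1)^2\le\prod_{\nu=1}^{3r}(k+\nu).
$$

(b) For a polynomial $\gamma$, let $\gamma^+$ be obtained by taking absolute values of the coefficients. Fix $0\le X<1$. The coefficient of $\alpha^r$ in $e^{\mathrm{MS}-z}$ is at least $(1-X)^{-r-1}\beta_r^+(\xi)$ by (3.2), and at most $K_r(1-X)^{-3r-1}$ by (a). Hence $\beta_r^+(\xi)\le K_r(1+\xi)^{2r}$ for $\xi\ge0$.

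Applied to $(1-X)^{1/2-r}\gamma(\xi)$, the operator $X\,d/dX$ replaces $\gamma$ by $\xi(1+\xi)\gamma'+(r-\frac12)\xi\gamma$. This raises the degree by at most one, and multiplies $\gamma^+(\xi)$ by at most $(\deg\gamma+r+1)(1+\xi)$. So $B_{r,j}=(1-X)^{1/2-r}\gamma(\xi)$, where
$$
\deg\gamma\le2r+2j,\qquad |\gamma(\xi)|\le CK_{r,j}(1+|\xi|)^{2r+2j}.
$$
Both bounds follow, the second because $1+|\xi|\le(1-|X|)^{-1}$. Divisibility holds since $e_j(k)=0$ for $k<j$. ∎

### 3.2 An integral representation

Define
$$
\psi(v)=2e^v-1,\qquad X(v)=\frac\lambda{\psi(v)},\qquad f(v)=\frac{v^2}\lambda-2v+\log\psi(v),
$$
$$
\mathcal I[G]=\frac{e^{\alpha/8}}{i\sqrt{2\pi\alpha}}\int e^{nf(v)+v/2}\,G(v)\,dv.
$$
The integral runs upwards along a vertical line with $\operatorname{Re}v\ge0$.

**Proposition 3.3.** For $0<p<1$,
$$
\mathbb P(n,p)=\sum_{r\ge0}\sum_{k=0}^nT_{r,k},\qquad T_{r,k}=\mathcal I\Big[\alpha^r\,\frac{(n)_k}{n^k}\,b_{r,k}\,X(v)^k\Big].
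$$
The sum converges absolutely, and each $T_{r,k}$ is independent of the line.

*Proof.* Theorem 3.1 and (3.1) give
$$
\mathbb P(n,p)=2^n\sum_{j+k=n}\binom nk e^{-\alpha\left(\binom j2+(2n-1)k\right)}\,k!\,[z^k]e^{-\mathrm{MS}/2}.
$$
We have $\binom j2+(2n-1)k=\frac12a^2-\frac18$ with $a=j-2n+\frac12$, and
$$
e^{-\alpha a^2/2}=\frac1{i\sqrt{2\pi\alpha}}\int e^{v^2/(2\alpha)+av}\,dv.
$$
Summing over $j$ and using (3.3), we obtain
$$
\mathbb P(n,p)=\frac{e^{\alpha/8}}{i\sqrt{2\pi\alpha}}\int e^{v^2/(2\alpha)-2nv+v/2}\ n!\,[z^n]\Big(e^{\psi(v)z}\sum_r\alpha^rB_r(2\alpha z)\Big)dv.
$$
Extracting the coefficient gives the formula. Each integrand is entire, with Gaussian decay in vertical strips. Absolute convergence follows from Lemma 3.2(a) and $\mathrm{Surj}(\ell,k)\le k^\ell$. ∎

### 3.3 The saddle point

Near the origin,
$$
f(v)=(\lambda^{-1}-1)v^2+v^3-\tfrac{13}{12}v^4+O(v^5). \tag{3.4}
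$$
For $v>0$, the derivative $f'(v)$ has the sign of $2v+v/(e^v-1)-\lambda$. The function $2v+v/(e^v-1)$ increases from $1$, with derivative at least $3/2$. So $f$ has a unique minimum $\delta$ on $[0,\infty)$, and $f'(\delta)=0$. Explicitly,
$$
\delta=0\quad(\lambda\le1),\qquad 2\delta+\frac\delta{e^\delta-1}=\lambda\quad(\lambda>1).
$$

For $v\ge0$, put
$$
\Delta(v)=\frac\lambda2f''(v)=1-\frac{\lambda e^v}{\psi(v)^2}\ \ge\ 1-X(v).
$$
At the saddle point, define
$$
\theta=\frac1{\psi(\delta)},\quad x=\lambda\theta,\quad \sigma=1-x,\quad \Delta_*=\Delta(\delta),\quad \eta=\frac\alpha{\sigma^3},\quad \mathcal M=e^{nf(\delta)+\delta/2}.
$$
Thus $x=\lambda$ for $\lambda\le1$, and $x=\delta/(e^\delta-1)$ for $\lambda>1$. At $\lambda=1$ we set $\eta=\infty$. We have
$$
2\delta=\lambda(1-\theta),\qquad \Delta_*=1-\tfrac12x(1+\theta),\qquad \sigma\asymp\min(1,|\lambda-1|).
$$
The ratio $\sigma/\Delta_*$ equals $1$ for $\lambda<1$. It tends to $1/3$ as $\lambda\downarrow1$ and to $1$ as $\lambda\to\infty$. Hence $c\le\sigma/\Delta_*\le1$.

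**Lemma 3.4.** Let $v,D\ge0$ and $t\in\mathbb R$. Then $|X(v+it)|\le X(v)$ and $|X(v+it)-X(v)|\le2X(v)|t|$. Moreover,
$$
e^{-t^2/(2\alpha)}\Big(\frac{|\psi(v+it)|+D}{\psi(v)+D}\Big)^n\le\min\Big(e^{-\Delta(v)t^2/(2\alpha)},\ 3^ne^{-t^2/(2\alpha)}\Big).
$$
In particular, for $v\ge\delta$, the integral of the left side over $t$ is $O(\sqrt{n\alpha})$. For $D=0$, the left side equals $|e^{nf(v+it)-nf(v)}|$.

*Proof.* The identity $|\psi(v+it)|^2=\psi(v)^2+4e^v(1-\cos t)$ gives
$$
\psi(v)\le|\psi(v+it)|\le\psi(v)+e^vt^2/\psi(v).
$$
Also $|\psi(v+it)|\le3\psi(v)$, and $|X'|=|X|\,|1+1/\psi|\le2|X|$. These give the inequalities. For the integral, note that $\Delta(v)\ge0$ when $v\ge\delta$. ∎

## 4 Counting satisfiable 2-CNFs to all orders

In this section $\lambda\le\log^2n$, and $R=n^{1/20}$.

### 4.1 The main decomposition

The first lemma shows that a suitable shift of the line makes terms with many arcs negligible.

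**Lemma 4.1.** For $\rho>0$, let $D=2(e^\rho-1)^2$ and
$$
H(v,\rho)=\frac{v^2-2\rho^2}\lambda-2v+\log(\psi(v)+D).
$$
There is $v\in(\delta,\lambda)$ such that
$$
H(v,\rho)\le f(\delta)-\frac c{1+\lambda}\cdot\frac{\rho^2}\lambda\,\min\Big(1,\frac\rho{\sqrt\lambda}\Big).
$$

*Proof.* Write $\Sigma=\psi(v)+D$ and $L=e^\rho(e^\rho-1)/\rho$, so that $1\le L\le e^{2\rho}$.

We have $\partial_vH(\delta,\rho)<0$. For $v>\delta$,
$$
\partial_v^2H=\frac2\lambda+\frac{2e^v(D-1)}{\Sigma^2}\ge f''(v)>0.
$$
So $H(\cdot,\rho)$ has a unique minimizer $v=v(\rho)$ on $[\delta,\infty)$. It is interior and smooth in $\rho$, and it satisfies $v/\lambda=(e^v-1+D)/\Sigma<1$. Consequently,
$$
\frac d{d\rho}H(v(\rho),\rho)=-\frac{4\rho}\lambda(1-\omega),\qquad \omega=\frac{\lambda L}\Sigma=\frac{vL}{e^v-1+D}.
$$

We now bound $\omega$. The inequality $e^v-vL\ge L-L\log L$ gives
$$
\frac1\omega\ge1+\frac{\Gamma(\rho)}v,\qquad \Gamma(\rho)=2\rho(1-e^{-\rho})-\Big(\log L-1+\frac1L\Big).
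$$
The last bracket increases with $L$. Replacing $L$ by $e^{2\rho}$ yields
$$
\Gamma(\rho)\ge2e^{-\rho}(\sinh\rho-\rho)>0,
$$
and this lower bound tends to $1$ at infinity. Since $\log L\sim3\rho/2$ as $\rho\to0$, we also have $\Gamma(\rho)\sim7\rho^2/8$. Hence $\Gamma(\rho)\ge c\min(\rho,1)^2$.

If $v\le6\rho$, then using also $v<\lambda$ we get $1/\omega-1\ge c\min(\rho,1)/(1+\lambda)$. If $v>6\rho$, then
$$
\frac1\omega\ge\frac{e^v-1}{vL}\ge e^{v/2-2\rho}\ge e^\rho.
$$
In both cases, $1-\omega\ge c\min(\rho,1)/(1+\lambda)$. Furthermore $\omega\le\lambda L/(1+D)\le C\lambda$, so $1-\omega\ge\frac12$ when $\lambda$ is small. Altogether,
$$
1-\omega\ge\frac c{1+\lambda}\min\big(1,\rho/\sqrt\lambda\big).
$$
Integrate this in $\rho$, using $H(v(\rho),\rho)\le H(\delta,\rho)\to f(\delta)$ as $\rho\to0$. ∎

**Proposition 4.2.** We have $\sum_{r>R}\sum_k|T_{r,k}|=O\big(\mathcal M e^{-n^{0.03}}\big)$.

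*Proof.* Group the terms by $\ell=k+r$, and put $\ell_0=n^{0.36}$.

For $\ell>\ell_0$, let $\rho=\sqrt{\ell\alpha}$. Then $\mathrm{Surj}(\ell,k)\le\ell!\,(e^\rho-1)^k\rho^{-\ell}$. By Lemma 3.2(a),
$$
\sum_{k+r=\ell}\Big|\psi^n\alpha^r\frac{(n)_k}{n^k}b_{r,k}X^k\Big|\le\frac{\ell!}{\ell^\ell}\sum_k\binom nkD^k|\psi|^{n-k}\le e\sqrt\ell\,e^{-\ell}\,(|\psi|+D)^n.
$$
Note that $\ell=2n\rho^2/\lambda$. Integrating along the line given by Lemma 4.1, and using Lemma 3.4, we obtain
$$
\sum_{k+r=\ell}|T_{r,k}|\le C\sqrt{n\ell}\,e^{nH(v,\rho)+v/2}\le C\mathcal M\sqrt{n\ell}\,\exp\Big(\frac\lambda2-\frac{c\,\ell\,n^{-0.32}}{\log^2n}\Big).
$$
The sum over $\ell>\ell_0$ is within the stated bound.

For $\ell\le\ell_0$ and $r>R$, use the line through $\delta$, on which $|X|\le1$. Lemmas 3.2(a) and 3.4 give
$$
|T_{r,k}|\le C\sqrt n\,\mathcal M\,\frac{(27\alpha\ell_0^3)^r}{r!^2}.
$$
Since $\alpha\ell_0^3=o(R^2)$, this is at most $C\sqrt n\,\mathcal Me^{-R}$. There are $O(\ell_0^2)$ such terms. ∎

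Near the critical point, we let the line depend on $r$. Define
$$
g(y)=y^3-\mu y^2,\qquad y_*=\tfrac23\mu_+,\qquad s_r=\max\big(2y_*-\mu,\ (4r+4)^{1/3}\big),\qquad y_r=\frac{s_r+\mu}2.
$$
The point $y_*$ minimizes $g$ on $[0,\infty)$, and $g(y_*)=-4\mu_+^3/27$. Moreover $s_r\ge c\langle\mu\rangle$ and $y_*\le y_r\le Cs_r$.

**Lemma 4.3.** Let $\Omega_r=e^{g(y_r)-g(y_*)}K_r2^{-r}s_r^{-3r}$. For fixed $A\ge0$, all $r\ge A$ and all real $\mu$,
$$
\Omega_r\le C\,(0.9)^r\langle\mu\rangle^{-3A}.
$$

*Proof.* We first show that $g(y_r)-g(y_*)\le r+1$. This is clear if $y_r=y_*$. Otherwise $s_r^3=4r+4$. We have $g'(y_*)=0$, and $g''(y)\le6(2y-\mu)$ for $y\ge y_*$. Therefore
$$
g(y_r)-g(y_*)\le6\int_0^{s_r/2}h(s_r-2h)\,dh=\frac{s_r^3}4=r+1.
$$
Using $r!\le\sqrt{r+1}\,((r+1)/e)^r$, we conclude that
$$
\Omega_r\le e\sqrt{r+1}\,\Big(\frac{27}{32}\Big)^r\Big(\frac{4r+4}{s_r^3}\Big)^A.\qquad∎
$$

Let $I_{r,j}=\mathcal I\big[\alpha^rn^{-j}B_{r,j}(X(v))\big]$, taken on a line through any $v\ge0$ with $X(v)<1$. By Cauchy's theorem, the choice does not matter.

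**Proposition 4.4.** For fixed $J$, $j$ and $A$,
$$
\mathbb P(n,p)=\sum_{r\le R}\sum_{j<J}I_{r,j}+O\big(\mathcal M n^{1/2-J/3}\big),\qquad \sum_{A\le r\le R}|I_{r,j}|\le C\mathcal M\,n^{-j/3}\min(1,\eta)^A.
$$

*Proof.* Take $v_r=\varepsilon y_r$ if $|\mu|\le R$, and $v_r=\delta$ otherwise. Put
$$
\sigma_r=1-X(v_r),\qquad W_r=e^{nf(v_r)+v_r/2}K_r\alpha^r\sigma_r^{-3r}.
$$
We claim that, for $A\le r\le R$,
$$
\sigma_r\ge c\max(\varepsilon,\alpha^{1/3}),\qquad W_r\le C\mathcal M\,(0.9)^r\min(1,\eta)^A. \tag{4.1}
$$

Suppose that $|\mu|\le R$. Then $\lambda=1+\mu\varepsilon+O(\varepsilon^3)$. By (3.4), for $y=O(R)$,
$$
nf(\varepsilon y)=g(y)+O(\varepsilon R^4)=g(y)+o(1).
$$
As $\delta=O(\varepsilon R)$, comparing the minima gives $\mathcal M\sim e^{g(y_*)}$. Also $\sigma_r=\varepsilon s_r(1+O(\varepsilon R))$, so $W_r\sim\mathcal M\Omega_r$ uniformly for $r\le R$. Finally, $\sigma=O(\varepsilon\langle\mu\rangle)$ gives $\langle\mu\rangle^{-3}\le C\min(1,\eta)$. The claim now follows from Lemma 4.3.

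If $|\mu|>R$, then $\sigma_r=\sigma\ge c\varepsilon R$ and $\eta=O(R^{-3})$. The claim follows from $W_r=\mathcal MK_r\eta^r\le\mathcal M(7r\eta)^r$.

On the line through $v_r$, Lemmas 3.2(b) and 3.4 give
$$
|I_{r,j}|\le C(r+1)^{2j}\,W_r\,(n\sigma_r^2)^{-j}\cdot\alpha^{-1/2}\int_{\mathbb R}(\sigma_r+2|t|)^{1/2}e^{-\sigma_rt^2/(2\alpha)}dt. \tag{4.2}
$$
The factor after the dot is $O(1)$, since $\sigma_r^3\ge c\alpha$. Together with (4.1), this proves the second statement.

For the first statement, we use, for all $k\ge0$,
$$
\frac{(n)_k}{n^k}=\sum_{j<J}(-n)^{-j}e_j(k)+O\big(k^{2J}n^{-J}\big).
$$
This follows from Bonferroni's inequalities when $k\le n$, and from $e_j(k)\le k^{2j}$ when $k>n$. By Lemma 3.2(a), for $|X|<1$,
$$
\sum_kk^{2J}|b_{r,k}|\,|X|^k\le CK_{r,J}(1-|X|)^{-3r-2J-1}.
$$
Hence $\sum_kT_{r,k}$ differs from $\sum_{j<J}I_{r,j}$ by at most $C(r+1)^{2J}W_r\,\sigma_r^{-3/2}(n\sigma_r^2)^{-J}$. Sum over $r\le R$ using (4.1), and apply Proposition 4.2. ∎

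### 4.2 Inside the critical window

Regard $\alpha=-\log\big(1-\frac12\varepsilon^3(1+\mu\varepsilon)\big)$ and $\lambda=2\alpha\varepsilon^{-3}$ as functions of $\varepsilon$. With $s=2y-\mu$ and $X=X(\varepsilon y)$, define
$$
\Phi_{r,j}=\lambda^{r-1/2}\exp\Big(\frac\alpha8+\frac{\varepsilon y}2+\frac{f(\varepsilon y)}{\varepsilon^3}-g(y)\Big)\Big(\frac{1-X}{\varepsilon s}\Big)^{1/2-3r-2j}Q_{r,j}(X).
$$
This is a power series in $\varepsilon$ whose coefficients are polynomials in $y$, $\mu$ and $1/s$. Set
$$
c_k(\mu)=\sum_{r\ge0}\sum_{j=0}^k\frac{2^{-r}}{i\sqrt\pi}\int e^{y^3-\mu y^2}\,s^{1/2-3r-2j}\,[\varepsilon^{k-j}]\Phi_{r,j}\,dy, \tag{4.3}
$$
where the line is vertical with $\operatorname{Re}y>\max(\mu/2,\mu/3)$.

**Theorem 4.5.** The series (4.3) converge and define entire functions. For every $J$, uniformly for $|\mu|\le n^{1/20}$,
$$
\mathbb P\Big(n,\frac{1+\mu n^{-1/3}}{2n}\Big)=\sum_{k<J}c_k(\mu)\,n^{-k/3}+O\Big(e^{-4\mu_+^3/27}\,\langle\mu\rangle^{4J}n^{-J/3}\Big).
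$$
Moreover, for real $\mu$ and complex $|\zeta|\le c\langle\mu\rangle^{-2}$,
$$
|c_k(\mu+\zeta)|\le C\langle\mu\rangle^{4k}e^{-4\mu_+^3/27}. \tag{4.4}
$$

*Proof.* Let $\Lambda=\langle\mu\rangle+r+|y|$. Suppose that $|s|\ge1$ and that $\varepsilon$ is complex with $|\varepsilon|\le c\Lambda^{-4}$. Then the exponent in $\Phi_{r,j}$ is $O(|\varepsilon|\Lambda^4)$, and
$$
\lambda=1+O(|\varepsilon|\Lambda),\qquad \frac{1-X}{\varepsilon s}=1+O(|\varepsilon|\Lambda^2),\qquad |1-X|\le\frac1{r+1}.
$$
By Lemma 3.2(b), $\Phi_{r,j}$ is holomorphic and $O(K_{r,j})$ on this disc. Cauchy's estimates bound its $k$-th coefficient by $CK_{r,j}\Lambda^{4k}$. On the disc of half the radius, they bound its remainder of order $k$ by $CK_{r,j}(|\varepsilon|\Lambda^4)^k$.

On the line $y=y_r+it$, we have $|s|\ge s_r\ge1$ and $\Lambda\le C(\langle\mu\rangle+r+|t|)$. Since $3y_r-\mu\ge s_r$, we also have $|e^{g(y)}|\le e^{g(y_r)-s_rt^2}$. Therefore
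$$
2^{-r}K_{r,j}\int\big|e^{g(y)}s^{1/2-3r-2j}\big|\,\Lambda^{4k}\,dt\le Ce^{g(y_*)}\langle\mu\rangle^{4k}(r+1)^{4k+2j}\,\Omega_r. \tag{4.5}
$$
By Lemma 4.3, this proves convergence of (4.3), and (4.4) for $\zeta=0$.

For complex $\zeta$, shift $y$ by $\zeta/2$, which leaves $s$ unchanged. For bounded $\zeta$, the exponent $g$ changes by $O\big(|\zeta|(\langle\mu\rangle^2+r^{2/3}+t^2)\big)$. When $|\zeta|\le c\langle\mu\rangle^{-2}$, this is absorbed by $e^{-s_rt^2}$ and $(0.9)^r$, which proves (4.4). When $\mu=0$ and $\zeta$ lies in any bounded set, it is absorbed for all large $r$, since $s_r\to\infty$. Each single term is entire, as one sees by moving its line far to the right. Hence $c_k$ is entire.

Now let $\varepsilon=n^{-1/3}$. The substitution $v=\varepsilon y$ gives
$$
I_{r,j}=\varepsilon^j\,\frac{2^{-r}}{i\sqrt\pi}\int e^{g(y)}s^{1/2-3r-2j}\,\Phi_{r,j}\,dy.
$$
Apply Proposition 4.4 with $J+2$ in place of $J$. Its error and the terms with $j\ge J$ contribute $O(\mathcal M\varepsilon^J)$, and $\mathcal M\sim e^{g(y_*)}$.

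For $j<J$ and $r\le R$, integrate along $y=y_r+it$. By the bound used in (4.2), the parts with $|t|>R$ contribute $O(\mathcal Me^{-cR^2})$ in total. For $|t|\le R$ we have $\varepsilon\Lambda^4=o(1)$, so we may expand $\Phi_{r,j}$ to order $J-j$. By (4.5), the remainders sum to $O(e^{g(y_*)}\langle\mu\rangle^{4J}\varepsilon^J)$. Finally, restoring $|t|>R$ and $r>R$ in the coefficients costs $O(e^{g(y_*)-cR})$. ∎

### 4.3 Outside the critical window

**Theorem 4.6.** There are polynomials $d_0=1,d_1,d_2,\dots$ in $x$, $\theta$ and $\sigma/\Delta_*$, with rational coefficients, such that for every $J$, uniformly for $\lambda\le\log^2n$ and $\eta\le1$,
$$
\mathbb P(n,p)=e^{nf(\delta)+\delta/2}\sqrt{\frac\sigma{\Delta_*}}\,\Big(\sum_{k<J}d_k\,\eta^k+O(\eta^J+n^{-J})\Big).
$$

The three arguments of $d_k$ lie in $[0,1]$. The expansion parameter $\eta$ is of order $|\mu|^{-3}$ near the window, and of order $1/n$ at a fixed density $\lambda\ne1$.

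*Proof.* Apply Proposition 4.4 with $3J+2$ in place of $J$, and with $A=J$. The terms with $r\ge J$ total $O(\mathcal M\eta^J)$. It remains to expand finitely many integrals $I_{r,j}$, which we take on the line through $\delta$.

Since $2\delta=\lambda(1-\theta)$,
$$
\lambda\big(f(\delta+h)-f(\delta)\big)=h^2+\frac x\theta\Big(\log\big(1+\theta(1-e^{-h})\big)-\theta h\Big)=\Delta_*h^2+h^3E(h),
$$
which defines $E$. Put $v=\delta+\sigma\zeta$ and $\Pi=(1+\theta)e^{\sigma\zeta}-\theta$, so that $X=x/\Pi$. Then
$$
I_{r,j}=\mathcal M\,\frac{e^{\eta\sigma^3/8}\,\eta^{r+j}}{i\sqrt{2\pi\eta}}\int\exp\Big(\frac{(\Delta_*/\sigma)\zeta^2+\zeta^3E(\sigma\zeta)}{2\eta}\Big)G_{r,j}(\zeta)\,d\zeta, \tag{4.6}
$$
where
$$
G_{r,j}(\zeta)=e^{\sigma\zeta/2}\Big(\frac{2\sigma\theta}\Pi\Big)^j\Big(\frac{1-X}\sigma\Big)^{1/2-3r-2j}\frac{Q_{r,j}(X)}{X^j}.
$$

On a fixed disc $|\zeta|\le c$, the functions $E(\sigma\zeta)$ and $G_{r,j}$ are holomorphic and bounded, uniformly for $x,\theta\in[0,1]$. Their Taylor coefficients are rational polynomials in $x$ and $\theta$. The rest of the line contributes $O(\mathcal Me^{-c/\eta})$, by the bound used in (4.2).

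Since $1\le\Delta_*/\sigma\le C$, Laplace's method applies uniformly. It factors out $\sqrt{\sigma/\Delta_*}$ and replaces $\zeta^{2\nu}$ by $(2\nu-1)!!\,(-\eta\sigma/\Delta_*)^\nu$. Only the pairs with $r+j\le k$ contribute to $\eta^k$. This defines $d_k$, and $G_{0,0}(0)=1$ gives $d_0=1$. ∎

**Corollary 4.7.** We have $c_0(\mu)\asymp e^{-4\mu_+^3/27}$ on $\mathbb R$. For $J\ge1$, let $\widetilde P_J$ be the approximation with $J$ terms from Theorem 4.5 if $|\mu|\le n^{1/40}$, and from Theorem 4.6 otherwise. Then, uniformly for $\lambda\le\log^2n$,
$$
\mathbb P(n,p)=\widetilde P_J\,\big(1+O(n^{-J/20})\big).
$$
Either choice is valid when $|\mu|\asymp n^{1/40}$.

*Proof.* Fix a large $\mu$ and let $n\to\infty$ in Theorem 4.6. This gives $c_0(\mu)=3^{-1/2}e^{-4\mu^3/27}(1+O(\mu^{-3}))$. As a limit of satisfiability probabilities, $c_0$ is nonincreasing and at most $1$, so the first claim follows.

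The errors in both theorems are therefore relative errors. We have $\langle\mu\rangle^4\varepsilon=O(n^{-7/30})$ in the first range, and $\eta=O(n^{-3/40})$ in the second. ∎

### 4.4 A fixed number of clauses

Let $\varphi(\lambda)=\lambda-\delta^2/\lambda$. Since $0\le\delta/\lambda\le\frac12$ and $0\le d\delta/d\lambda\le\frac23$, we have
$$
\tfrac34\lambda\le\varphi\le\lambda,\qquad \tfrac13\le\varphi'\le\tfrac54.
$$
Given $m$, define $\lambda$, and hence $w$, by $\varphi(\lambda)=m/n$. Let $\widetilde S_J(w)=(1+w)^N\widetilde P_J$, continued analytically near this value of $w$.

**Theorem 4.8.** For every $K$ and all sufficiently large $J$, uniformly for $\sqrt n\le m\le\frac12n\log^2n$,
$$
a_{n,m}=\big(1+O(n^{-K})\big)\,\frac1{2\pi}\int_{-\tau}^\tau\frac{\widetilde S_J(we^{it})}{(we^{it})^m}\,dt,\qquad \tau=\frac{\log n}{\sqrt m}.
$$

*Proof.* Let $V=n\lambda\varphi'(\lambda)$, so that $m/3\le V\le2m$. We first show that, for complex $|u|\le\tau$,
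$$
\widetilde S_J(we^u)\,e^{-mu}=\widetilde S_J(w)\,e^{Vu^2/2}\,(1+o(1)). \tag{4.7}
$$
Replacing $w$ by $we^u$ replaces $\lambda$ by $\lambda e^u+O(\alpha\lambda|u|)$. It multiplies $(1+w)^N$ by $\exp\big(n\lambda(e^u-1)+o(1)\big)$.

Suppose that $|\mu|\le n^{1/40}$. Then $\mu$ moves by $O(n^{-1/6}\log n)=o(\langle\mu\rangle^{-2})$. By (4.4), Corollary 4.7 and Cauchy's estimate, $\widetilde P_J$ changes by a factor $1+o(1)$. Also $n\lambda-m=O(n\delta^2)$ and $V-n\lambda=O(n\delta)$, with $\delta=O(n^{1/40-1/3})$. This gives (4.7).

Suppose that $|\mu|>n^{1/40}$. Then $\lambda$ moves by $O(n^{-1/2}\log^2n)=o(\sigma)$. Below $\lambda=1$, the function $\delta$ is zero. Above it, $\delta$ extends holomorphically, with bounded derivatives, to a neighbourhood of $[1,\infty)$ of fixed width. So all factors of $\widetilde P_J$ other than $e^{nf(\delta)}$ change by a factor $1+o(1)$.

Since $f'(\delta)=0$, we have $df(\delta)/d\lambda=-\delta^2/\lambda^2$. Thus the remaining exponent $n\lambda+nf(\delta)$, evaluated at $\lambda e^u$, has $u$-derivative $n\varphi(\lambda e^u)=m+Vu+O(mu^2\log^Cn)$. This proves (4.7).

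Now fix $A$, put $t_0=A\sqrt{(\log n)/m}$, and consider
$$
Y(u)=\frac{\mathrm{SAT}_n(we^u)-\widetilde S_J(we^u)}{\widetilde S_J(w)\,e^{mu}},\qquad |u|\le2t_0.
$$
By Corollary 4.7 and (4.7), $Y=O(n^{4A^2-J/20})$ on the real diameter. Since $|\mathrm{SAT}_n(we^u)|\le\mathrm{SAT}_n(we^{\operatorname{Re}u})$, we have $Y=O(n^{4A^2})$ on the whole disc.

We use the two-constants theorem [14]. A holomorphic function bounded by $M_1$ on a boundary arc and by $M_2$ on the rest of the boundary is at most $M_1^{\omega}M_2^{1-\omega}$, where $\omega$ is the harmonic measure of the arc. Applied in each half-disc, it gives
$$
Y(it)=O\big(n^{4A^2-\omega_0J/20}\big)\qquad(|t|\le t_0),
$$
with an absolute constant $\omega_0>0$.

By Lemma 2.2, the range $t_0\le|t|\le\pi$ contributes $O\big(n^{-cA^2}\widetilde S_J(w)w^{-m}\big)$ to Cauchy's integral for $a_{n,m}$, with $c$ absolute. By (4.7), the same holds for the range $t_0\le|t|\le\tau$ in the integral of the statement. That integral, divided by $2\pi$, is asymptotic to $\widetilde S_J(w)w^{-m}/\sqrt{2\pi V}$. Choosing first $A$ and then $J$ large completes the proof. ∎

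**Corollary 4.9.** There are entire functions $\tilde c_k$ such that, for every $J$, uniformly for $m=n+\mu n^{2/3}$ with $\mu$ bounded,
$$
a_{n,m}=\binom{2n(n-1)}m\Big(\sum_{k<J}\tilde c_k(\mu)\,n^{-k/3}+O(n^{-J/3})\Big).
$$
Each $\tilde c_k$ is a finite combination of derivatives of $c_0,\dots,c_k$ with polynomial coefficients. In particular, $\tilde c_0=c_0$ and $\tilde c_1=c_1-\frac12c_0''$.

*Proof.* On the arc of Theorem 4.8, the argument of $c_k$ is $\mu+O(n^{-1/6}\log n)$. Replace each $c_k$ by its Taylor polynomial of degree $2J$ at $\mu$. Since $\binom Nm\asymp n^{-1/2}(1+w)^Nw^{-m}$, the error is $O\big(\varepsilon^J\binom Nm\big)$.

The integrand is now $(1+w)^Nw^{-m}$ times a polynomial in $w/(1+w)$, evaluated at $we^{it}$. By its Gaussian decay, we may complete the arc to a circle at relative cost $O(e^{-c\log^2n})$. Using $[w^m]\,w^l(1+w)^{N-l}=\binom Nm(m)_l/(N)_l$, we obtain
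$$
\frac{a_{n,m}}{\binom Nm}=\sum_{k<J}\sum_{\nu\le2J}\varepsilon^k\,\frac{c_k^{(\nu)}(\mu)}{\nu!}\,\Theta_\nu+O(\varepsilon^J),\qquad
\Theta_\nu=\varepsilon^{-\nu}\sum_l\binom\nu l\Big(-\frac mn\Big)^{\nu-l}\frac{(2n)^l(m)_l}{(N)_l}.
$$
Each $\Theta_\nu$ is a convergent Laurent series in $\varepsilon$ whose coefficients are polynomials in $\mu$. The same integral shows that $\Theta_\nu=O\big((n^{-1/6}\log n)^\nu\big)$, so the series starts at order at least $\nu/2$. Direct computation gives $\Theta_0=1$, $\Theta_1=O(\varepsilon^2)$ and $\Theta_2=-\varepsilon+O(\varepsilon^2)$. ∎

## 5 Numerical results

We have $Q_{r,0}(X)=\sum_d\beta_{r,d}X^d(1-X)^{2r-d}$ and $B_{r,1}=-\frac12X^2B_r''$. Using (3.4), the first two cases of (4.3) become, with $s=2y-\mu$,
$$
c_0(\mu)=\sum_{r\ge0}\frac{2^{-r}\beta_{r,2r}}{i\sqrt\pi}\int e^{y^3-\mu y^2}s^{1/2-3r}\,dy,
$$
$$
c_1(\mu)=\sum_{r\ge0}\frac{2^{-r}}{i\sqrt\pi}\int e^{y^3-\mu y^2}s^{1/2-3r}\big(\beta_{r,2r}\,U_r+\beta_{r,2r-1}\,s\big)\,dy,
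$$
where
$$
U_r=\mu^2y^2-\tfrac{13}{12}y^4+\big(2r-\tfrac12\big)y+\big(3r-\tfrac12\big)\Big(\mu-\frac{y^2}s\Big)-\frac{36r^2-1}{8s^2}.
$$
The function $c_0$ is the limit found in [15], in a different form.

At $\mu=0$, Hankel's formula $\frac1{2\pi i}\int e^{y^3}y^{-a}dy=1/\big(3\,\Gamma(\frac{a+2}3)\big)$ gives
$$
c_0(0)=\frac{2\sqrt{2\pi}}3\sum_{r\ge0}\frac{\beta_{r,2r}}{16^r\,\Gamma(r+\frac12)},\qquad
c_1(0)=\frac{2\sqrt{2\pi}}3\sum_{r\ge0}\frac{\frac{121-246r}{144}\beta_{r,2r}+2\beta_{r,2r-1}}{16^r\,\Gamma(r+\frac16)}.
$$

From (3.1), (3.2) and the numbers of strongly connected digraphs on at most six vertices,
$$
2\kappa_1=\xi+\xi^2,\qquad 24\kappa_2=4\xi+43\xi^2+90\xi^3+51\xi^4,
$$
$$
24\kappa_3=\xi+53\xi^2+443\xi^3+1245\xi^4+1404\xi^5+550\xi^6.
$$
The table compares the first partial sums with the values fitted by regression in [7].

| $r$ | $\beta_{r,2r}$ | $\beta_{r,2r-1}$ | partial sum of $c_0(0)$ | partial sum of $c_1(0)$ |
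|---|---|---|---|---|
| 0 | $1$ | $0$ | 0.94281 | 0.25226 |
| 1 | $-1/4$ | $-1/4$ | 0.91335 | 0.22040 |
| 2 | $-33/32$ | $-29/16$ | 0.90828 | 0.21457 |
| 3 | $-1433/128$ | $-3651/128$ | 0.90691 | 0.21299 |
| fitted in [7] | | | 0.90622 | 0.21231 |

**Proposition 5.1.** We have $c_1(0)>0$. Consequently, for every real $\mu$ outside a discrete set that does not contain $0$, the difference $\mathbb P(n,p)-c_0(\mu)$ has exact order $n^{-1/3}$.

*Proof.* We count all kernels of excess $r\ge1$, connected or not. Those with $2r$ vertices have $r$ vertices of each degree type $(1,2)$ and $(2,1)$, and their total weight is $K_r$. Those with $2r-1$ vertices have exactly one vertex of total degree $4$, of type $(2,2)$, $(1,3)$ or $(3,1)$. Their total weight is
$$
\frac{K_r}{3r}\Big(r^2+\frac43r(r-1)\Big)=\frac{7r-4}9K_r.
$$
Every term contributing to $\beta_r$ carries at least one factor $\frac12$. Hence $|\beta_{r,2r}|\le K_r/2$ and $|\beta_{r,2r-1}|\le(7r-4)K_r/18$. The $r$-th term of $c_1(0)$ is therefore at most
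$$
\frac{2\sqrt{2\pi}}3\cdot\frac{(470r-249)\,K_r}{288\cdot16^r\,\Gamma(r+\frac16)}
$$
in absolute value. This bound is below $0.064$ at $r=4$. From there on, its successive ratios are at most $\frac{27}{64}\cdot\frac{2101}{1631}<0.55$. So the terms with $r\ge4$ total less than $0.15$ in absolute value, while those with $r\le3$ sum to more than $0.21$.

Since $c_1$ is entire and not identically zero, its zeros are isolated. ∎

## 6 Conclusion

The exact formula of [7] determines the asymptotics of satisfiable 2-CNFs to all orders, through the critical window and on both sides of it. In particular, the expansion (1.1) holds in both random models. We have left aside formulae with fewer than $\sqrt n$ clauses in the fixed-size model. We also make no claim about the growth of $c_k$ with $k$. Determining that growth would show how much accuracy beyond all powers of $n$ can be gained by optimal truncation.
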